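# FLAT BUNDLES OVER PARALLELIZABLE MANIFOLDS AND POINCARÉ RECURRENCE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Winkelmann's classification theorem and triviality criterion for flat bundles induced by essentially antiholomorphic representations of lattices.

## 1. INTRODUCTION

Let $\Gamma$ be a lattice, not necessarily cocompact, in a connected complex Lie group $G$. Every representation of $\Gamma$ defines a flat bundle over $X=G/\Gamma$, and one may ask how much of the representation is determined by the underlying holomorphic bundle. Winkelmann [13] treated this question for *essentially antiholomorphic* representations, which are products of an antiholomorphic representation of $G$ and a bounded factor. His main theorem says that the holomorphic bundle determines such a representation up to conjugacy on $\Gamma\cap G'$, where $G'$ is the commutator group ([13], thm. 2). It is accompanied by a criterion for the bundle to be trivial ([13], thm. 3). We prove both under their original hypotheses (thm. 1 and thm. 2 below).

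The proof in [13] produces enough commutative and unipotent subgroups with bounded orbits in $X$ to generate $G$ and $G'$ respectively. This takes the density theorem, results on the intersection of a lattice with radicals, and the results of Kazhdan and Margulis on unipotent elements. The proof continues with a study of algebraic group actions on quasi-affine varieties, and ends with the theorem that plurisubharmonic functions on $G'/(G'\cap\Gamma)$ are constant. We know of no other approach. A general account of these manifolds is [14]. The later papers [2] and [3] concern connections and stability for compact $X$.

We replace these steps by one lemma, which follows from Poincaré recurrence and the Jordan normal form. It shows that a connected complex subgroup of $G$ acts diagonally on every finite-dimensional space of holomorphic sections which it preserves. We apply this first to a Levi subgroup and then to $G$. The only result on homogeneous spaces of finite volume which we quote is Mostow's theorem that those of solvable groups are compact. For $G=G'$ even this is unnecessary.

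Several ideas are borrowed. Multiplying a holomorphic section by the antiholomorphic factor, and conjugating a scalar factor without changing the norm, are devices from [13]. Our description of sections (prop. 1) is also essentially in [13], §10, where it is a consequence of the main theorems rather than their source. Playing a finite invariant measure against the growth of matrix powers is the method of Furstenberg [6] and Dani [5] for the Borel density theorem; see [9], §4.6, and for complex groups Iwamoto [8]. The use of Fourier expansion along a compact real form to study invariant holomorphic functions goes back to Barth and Otte [1].

## 2. Generalities

Throughout, $G$ is a connected complex Lie group and $\Gamma$ is a lattice, i.e. a discrete subgroup for which $X=G/\Gamma$ has a $G$-invariant probability measure. The letter $V$ denotes a finite-dimensional normed complex vector space. A complex Lie group is *linear* if it has a faithful finite-dimensional holomorphic representation.

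A homomorphism $\rho$ from $\Gamma$ to a complex Lie group $H$ defines a flat $H$-principal bundle $E_\rho$ over $X$, namely the quotient of $G\times H$ by $(g,h)\sim(g\gamma,\rho(\gamma)^{-1}h)$. Pulled back to $G$, a holomorphic isomorphism $E_{\tilde\rho}\to E_\rho$ is the same thing as a holomorphic map $\phi:G\to H$ with

$$\phi(g\gamma)=\rho(\gamma)^{-1}\phi(g)\tilde\rho(\gamma)\qquad(g\in G,\ \gamma\in\Gamma).\tag{1}$$

**Definition 1** ([13]). *A homomorphism $\rho:\Gamma\to H$ is* essentially antiholomorphic *if $\rho(\gamma)=\zeta(\gamma)\xi(\gamma)$ for all $\gamma\in\Gamma$, where $\zeta:G\to H$ is an antiholomorphic homomorphism and $\xi:\Gamma\to H$ is a map with relatively compact image.*

We let $G$ act on maps $F:G\to V$ by $(a\cdot F)(g)=F(a^{-1}g)$. For smooth $F$ and $v\in\mathcal{L}ie\,G$ put

$$\partial_vF=\frac{\partial}{\partial t}\Big|_{t=0}\exp(tv)\cdot F,\qquad \bar\partial_vF=\frac{\partial}{\partial\bar t}\Big|_{t=0}\exp(tv)\cdot F,$$

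where $t$ is a complex variable. On holomorphic maps $\bar\partial_v$ vanishes, and $v\mapsto\partial_v$ is the derivative of the action and is complex-linear in $v$. On antiholomorphic maps $\partial_v$ vanishes.

Besides basic Lie theory and the theorems of Montel and Riesz, we use three classical facts.

1. (Poincaré recurrence.) If $T$ is a measure-preserving transformation of a probability space and $Y$ is a measurable subset, then for almost every $y\in Y$ there are infinitely many $n>0$ with $T^ny\in Y$.
2. (Peter–Weyl; see [4], ch. III.) In a continuous representation of a compact Lie group on a Fréchet space, the union of the finite-dimensional invariant subspaces is dense.
3. (Mostow [10]; see [11], thm. 3.1.) If $Q$ is a connected solvable Lie group and $P$ is a closed subgroup such that $Q/P$ has an invariant probability measure, then $Q/P$ is compact.

## 3. Maps which are bounded on cosets

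**Lemma 1.** *Let $v\in\mathcal{L}ie\,G$ and let $M$ be a finite-dimensional complex vector space of smooth maps $G\to V$, invariant under $\exp(\mathbb Cv)$. Assume that $F(g\Gamma)$ is bounded for each $F\in M$ and each $g\in G$.*

*Then there are a basis $(F_j)$ of $M$ and numbers $c_j\in\mathbb C$ such that $\partial_vF_j=c_jF_j$ and $\bar\partial_vF_j=-\bar c_jF_j$.*

*Proof.* We first show that every $a\in\exp(\mathbb Cv)$ is diagonalizable on $M$ with eigenvalues of modulus one. Suppose not. After replacing $a$ by $a^{-1}$ if necessary, the Jordan normal form gives a non-zero $F\in M$ such that either

$$a^n\cdot F=z^nF\quad\text{with }|z|>1,$$

or

$$a^n\cdot F=z^nF+nz^{n-1}\tilde F\quad\text{with }|z|=1,\ \tilde F\in M\setminus\{0\}.$$

In both cases $\|F(a^{-n}g)\|\to\infty$ for all $g$ in a non-empty open set. The function

$$u(g\Gamma)=\sup_{\gamma\in\Gamma}\|F(g\gamma)\|$$

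on $X$ is finite and measurable, and $u(a^{-n}x)\to\infty$ for all $x$ in a set of positive measure. This contradicts Poincaré recurrence for the set $\{u\le k\}$ when $k$ is large.

Since $\exp(\mathbb Cv)$ is commutative, $M$ therefore has a basis of common eigenvectors $F_j$. Their eigenvalues are continuous unitary characters of $\mathbb C$, so that $\exp(tv)\cdot F_j=e^{c_jt-\bar c_j\bar t}F_j$ for some $c_j\in\mathbb C$. Now differentiate. □

**Corollary 1.** *Let $\sigma:G\to GL(V)$ be a holomorphic or antiholomorphic representation and let $w\in V$. If $\sigma(\Gamma)w$ is bounded, then $w$ is fixed by $\sigma(G)$.*

*Proof.* The maps $g\mapsto B\sigma(g)w$ with $B\in\operatorname{End}(V)$ form a space to which lemma 1 applies for every $v$. One of the operators $\partial_v$, $\bar\partial_v$ vanishes on this space, hence so does the other. Thus these maps are constant. □

## 4. Sections of flat vector bundles

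In this section $\rho=\zeta\xi:\Gamma\to GL(V)$ is essentially antiholomorphic. The holomorphic sections of the associated vector bundle form the space

$$\mathcal F=\{f:G\to V\text{ holomorphic}\ :\ f(g\gamma)=\rho(\gamma)^{-1}f(g)\text{ for all }g\in G,\ \gamma\in\Gamma\}.$$

With the topology of locally uniform convergence this is a Fréchet space on which $G$ acts continuously. Since $\rho(\gamma)^{-1}=\rho(\gamma^{-1})=\zeta(\gamma)^{-1}\xi(\gamma^{-1})$, every $f\in\mathcal F$ satisfies

$$\zeta(g\gamma)f(g\gamma)=\zeta(g)\,\xi(\gamma^{-1})\,f(g).\tag{2}$$

Thus the pointwise product $\zeta f$ is bounded on each coset $g\Gamma$.

**Lemma 2.** *Let $L$ be a connected complex Lie subgroup of $G$ and $W\subset\mathcal F$ a finite-dimensional $L$-invariant subspace.*

*Then $W$ has a basis of common eigenvectors of $L$.*

*Proof.* Let $M$ be the span of the maps $B\zeta f$ with $B\in\operatorname{End}(V)$ and $f\in W$. It is finite-dimensional, and its elements are bounded on cosets by (2). It is $L$-invariant, because

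$$a\cdot(B\zeta f)=B\zeta(a)^{-1}\,\zeta\,(a\cdot f).$$

By lemma 1, $\partial_v$ is diagonalizable on $M$ for every $v\in\mathcal{L}ie\,L$. Since $\zeta$ is antiholomorphic,

$$\partial_v(\zeta f)=\zeta\,\partial_vf.$$

So the injection $f\mapsto\zeta f$ of $W$ into $M$ commutes with $\partial_v$, and $\partial_v$ is diagonalizable on $W$ too.

The image $\mathfrak l$ of $\mathcal{L}ie\,L$ in $\operatorname{End}(W)$ is thus a complex Lie algebra of diagonalizable operators. Such an algebra is commutative ([7], §8.1). Indeed, for $x\in\mathfrak l$ the operator $\operatorname{ad}x$ is diagonalizable on $\mathfrak l$. If $y\in\mathfrak l$ and $[x,y]=cy$ with $c\ne0$, then $y$ shifts the eigenvalues of $x$ by $c$, hence is nilpotent, hence is zero. So $\operatorname{ad}x=0$ on $\mathfrak l$.

It follows that $\mathfrak l$, and with it the connected group $L$, is simultaneously diagonalizable on $W$. □

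**Proposition 1.** *The space $\mathcal F$ has a finite basis consisting of maps $g\mapsto\chi(g)^{-1}w$, where $\chi:G\to\mathbb C^*$ is a holomorphic character and $w\in V$ satisfies*

$$\rho(\gamma)w=\chi(\gamma)w,\qquad\zeta(g)w=\overline{\chi(g)}\,w\qquad(\gamma\in\Gamma,\ g\in G).\tag{3}$$

*In particular every $f\in\mathcal F$ is constant on $G'$.*

*Proof.* Let $N$ be the kernel of the action of $G$ on $\mathcal F$. It is a closed normal subgroup.

**Claim 1.** *The group $G/N$ is solvable.*

*Proof.* Let $S$ be a Levi subgroup of $G$ and $K$ a compact real form of $S$. A finite-dimensional $K$-invariant subspace $W\subset\mathcal F$ is preserved by $\partial_v$ for all $v$ in $\mathcal{L}ie\,K+i\,\mathcal{L}ie\,K=\mathcal{L}ie\,S$. By Taylor's formula $\exp(v)\cdot f=\sum_n\partial_v^nf/n!$ it is $S$-invariant. The semisimple group $S$ has no non-trivial characters, so it acts trivially on $W$ by lemma 2. The union of these subspaces $W$ is dense by the Peter–Weyl theorem. Hence $S\subset N$. □

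**Claim 2.** *The space $\mathcal F$ is finite-dimensional.*

*Proof.* Let $J$ be the closure of the subgroup $N\Gamma$. Then $G/J$ is a homogeneous space of $G/N$, and it inherits an invariant probability measure from $X$. By Mostow's theorem it is compact. Choose a relatively compact open set $U\subset G$ with $UJ=G$. For every $g\in G$ the open set $U^{-1}g$ meets $J$, and therefore meets $N\Gamma$. Hence $G=UN\Gamma=NU\Gamma$.

The open sets $NU\gamma$ with $\gamma\in\Gamma$ thus cover $G$. For $f\in\mathcal F$ we have

$$\sup_{NU\gamma}\|f\|\le\|\rho(\gamma)^{-1}\|\,\sup_U\|f\|.$$

So the closed neighbourhood $\{f\in\mathcal F:\sup_U\|f\|\le1\}$ of $0$ is locally uniformly bounded on $G$, and it is compact by Montel's theorem. A locally compact Fréchet space is finite-dimensional (Riesz; see [12], thm. 1.22). □

Now lemma 2 applies with $L=G$ and $W=\mathcal F$. Let $f$ be a common eigenvector, say $a\cdot f=\chi(a)f$, and put $w=f(e)$. Then $f(g)=\chi(g)^{-1}w$. Hence $\chi$ is holomorphic, and $f(\gamma)=\rho(\gamma)^{-1}w$ gives the first equation in (3).

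For the second, consider the antiholomorphic representation $\sigma=\bar\chi^{-1}\zeta$. By (2), the norms $\|\sigma(\gamma)w\|=\|\zeta(\gamma)f(\gamma)\|$ are bounded for $\gamma\in\Gamma$. By cor. 1, $\sigma(G)$ fixes $w$. □

**Remark 1.** *If $G=G'$, claim 1 already gives $N=G$. All $f\in\mathcal F$ are then constant, and Mostow's theorem is not needed.*

## 5. The classification

**Theorem 1** ([13], thm. 2). *Let $\Gamma$ be a lattice in a connected complex Lie group $G$, and let $\rho,\tilde\rho$ be essentially antiholomorphic homomorphisms from $\Gamma$ to a linear complex Lie group $H$. Suppose that the $H$-principal bundles $E_\rho$ and $E_{\tilde\rho}$ are holomorphically isomorphic.*

*Then some $c\in H$ satisfies $\rho(\gamma)=c\,\tilde\rho(\gamma)\,c^{-1}$ for all $\gamma\in\Gamma\cap G'$.*

*Proof.* Regard $H$ as a subgroup of $GL(n,\mathbb C)$, and let $H\times H$ act on $V=\operatorname{End}(\mathbb C^n)$ by $(h,\tilde h):x\mapsto hx\tilde h^{-1}$. Composing this holomorphic representation with $(\rho,\tilde\rho)$ gives an essentially antiholomorphic representation of $\Gamma$ on $V$. Equation (1) says that the map $\phi:G\to H$ describing the isomorphism belongs to the corresponding space $\mathcal F$. By prop. 1, $\phi$ is constant on $G'$, with value $c=\phi(e)\in H$. For $g=e$ and $\gamma\in\Gamma\cap G'$, equation (1) becomes $c=\rho(\gamma)^{-1}c\,\tilde\rho(\gamma)$. □

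Conjugate representations satisfy (1) with a constant $\phi$. So we obtain the following classification.

**Corollary 2.** *Let $G=G'$, and let $\rho,\tilde\rho$ be essentially antiholomorphic homomorphisms from $\Gamma$ to a linear complex Lie group $H$. Then $E_\rho$ and $E_{\tilde\rho}$ are holomorphically isomorphic if and only if $\rho$ and $\tilde\rho$ are conjugate in $H$.*

## 6. A triviality criterion

**Theorem 2** ([13], thm. 3). *Let $\Gamma$ be a lattice in a connected complex Lie group $G$, and let $\rho=\zeta\xi$ be an essentially antiholomorphic homomorphism from $\Gamma$ to a complex linear-algebraic group $H$. Denote by $A$ the Zariski-closure of $\rho(\Gamma)$.*

*Then $E_\rho$ is holomorphically trivial if and only if both of the following hold:*

1. *$A\simeq(\mathbb C^*)^k$ for some $k\ge0$.*
2. *For every $\gamma\in\Gamma$ we have $\zeta(\gamma)\in A$ and $\rho(\gamma)\,\tau(\zeta(\gamma))=e$, where $\tau$ is the complex conjugation of $A$ which fixes its maximal compact subgroup.*

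*Proof.* Embed $H$ as an algebraic subgroup of $GL(n,\mathbb C)$, and let $D$ be the group of invertible diagonal matrices. Recall that an algebraic subgroup of $D$ is an intersection of kernels of algebraic characters of $D$, and is a torus if it is connected.

**Claim 3.** *Suppose that $A\subset D$. If $\sigma:G\to GL(n,\mathbb C)$ is a holomorphic or antiholomorphic homomorphism with $\sigma(\Gamma)\subset A$, then $\sigma(G)\subset A$.*

*Proof.* Every diagonal matrix is fixed under conjugation by $\sigma(\Gamma)$, hence by $\sigma(G)$ (cor. 1). So $\sigma(G)\subset D$. If an algebraic character $\lambda$ of $D$ is trivial on $A$, then $\lambda\circ\sigma$ is trivial on $\Gamma$, hence on $G$ (cor. 1 again). □

Assume the two conditions. After a change of basis, $A\subset D$. The claim gives $\zeta(G)\subset A$. Therefore $\phi=\tau\circ\zeta$ is a holomorphic homomorphism $G\to A$, and $\phi(\gamma)=\rho(\gamma)^{-1}$ for $\gamma\in\Gamma$. As $A$ is commutative, $\phi$ satisfies (1) with $\tilde\rho\equiv e$. So $E_\rho$ is trivial.

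Conversely, let $\phi:G\to H$ be holomorphic and satisfy (1) with $\tilde\rho\equiv e$. The columns of $\phi$ belong to the space $\mathcal F$ of the representation $\rho$ on $\mathbb C^n$, and their values at $e$ span $\mathbb C^n$. By prop. 1, $\mathbb C^n$ has a basis of vectors $w$ as in (3). In this basis

$$\rho=\psi|_\Gamma,\qquad\zeta=\bar\psi$$

for a holomorphic homomorphism $\psi:G\to D$. In particular $A\subset D$. By the claim, the connected group $\psi(G)$ lies in $A$. It is Zariski-dense there, so $A$ is connected. This proves condition 1.

The involution $d\mapsto\bar d^{-1}$ of $D$ preserves the kernel of every algebraic character, and so preserves $A$. It is antiholomorphic and fixes the maximal compact subgroup, so it restricts to $\tau$. Hence $\zeta(\gamma)=\overline{\rho(\gamma)}=\tau(\rho(\gamma))^{-1}$, which is condition 2. □
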